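\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ALCO}{\ensuremath{\mathcal{ALCO}}}
\newcommand{\ELbot}{\ensuremath{\mathcal{EL}_\bot}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\optc}{\mathit{optc}}
\newcommand{\vio}{\mathit{vio}}
\newcommand{\dec}[3]{\textup{#1QA}\ensuremath{^{#2}_{#3}}}
\newcommand{\Exp}{\textsc{ExpTime}}
\newcommand{\NExp}{\textsc{NExpTime}}
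\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\PNExp}{\ensuremath{\mathrm{P}^{\mathrm{NExp}}}}
\newcommand{\bigand}{\mathop{\textstyle\sqcap}\limits}

\title{The Complexity of Cost-Based Query Answering:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bienvenu, Bourgaux and Jean classified the combined and data complexity of querying weighted knowledge bases in the description logics from \ELbot\ to \ALCO. We give an elementary proof of this classification, after a necessary correction. The upper bounds come from ordinary filtration and unravelling, and the lower bounds from direct reductions and one translation of \ALCO\ into weighted \ELbot. The correction concerns the \Exp\ upper bounds, which hold for unrestricted costs if and only if $\Exp=\NExp$. We prove them for costs bounded in unary and find the exact complexity in general. Every other bound is proved at its original strength.
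\end{abstract}

\section{Introduction}

When data contradict an ontology, classical query answering returns every tuple. The cost-based semantics of Bienvenu, Bourgaux and Jean~\cite{BBJ} avoid this by charging an interpretation for each violation of a description logic (DL) knowledge base, and evaluating queries over the cheap interpretations only. The main result of~\cite{BBJ} is a table giving the complexity of the resulting problems for all DLs between \ELbot\ and \ALCO.

The known proofs use substantial machinery. The combined complexity upper bounds call algorithms for $\mathcal{ZOQ}$ and tame $\mathcal{ZOIQ}$. The data complexity of certain answers rests on a small countermodel, built by adapting the interlacing and quotient constructions of Mani\`ere~\cite{Man}. The combined complexity lower bounds rework separate reductions for counting queries, closed predicates and circumscription \cite{Man,NOS,LMN}. Bienvenu and Mani\`ere~\cite{BM} later settled the case left open in~\cite{BBJ} by iterating the quotient construction.

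In this paper, we replace these arguments by two observations.
\begin{itemize}
\item \emph{A small countermodel is not needed.} It is enough to have an interpretation in which the query has no forest-shaped match. This property says that certain concepts are empty. Hence it survives filtration, and it can be tested by \ALCO\ satisfiability.
\item \emph{A tight budget closes a concept.} With closed concepts, \ELbot\ expresses both nominals and negation, so hardness may be proved in \ALCO.
\end{itemize}

One part of the classification cannot be kept as printed. The \Exp\ upper bounds of~\cite{BBJ} are stated for costs written in binary, and we show that these problems are then hard for \NExp\ or its complement. We therefore do not prove those bounds as stated, since doing so would prove $\Exp=\NExp$. We prove them for costs bounded in unary, and give tight bounds for the general case. All other claims of the table are proved in full, as is the $\Delta^p_2$ upper bound that it left open. Table~\ref{tab} lists the results.

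Section~2 fixes notation and Section~3 states the main theorem. Its proof occupies Section~4 (combined complexity) and Section~5 (data complexity). Section~6 credits the ideas we borrow, and Section~7 concludes.

\section{Preliminaries}

\paragraph{Syntax}
\ALCO\ concepts are built from $\top$, concept names $A$ and nominals $\{a\}$ using $\neg C$, $C\sqcap D$ and $\exists R.C$. We treat $\bot$, $\sqcup$ and $\forall$ as abbreviations. \ALC\ omits nominals, and \ELbot\ allows only $\top$, $\bot$, concept names, $\sqcap$ and $\exists$. A knowledge base (KB) consists of a finite TBox $\T$ of inclusions $C\sqsubseteq D$ and a finite ABox $\A$ of assertions $A(a)$ and $R(a,b)$.

\paragraph{Semantics}
Interpretations and models are as usual~\cite{BHLS}. As in the proofs of~\cite{BBJ}, each member of the set $\Ind(\K)$ of individuals of a KB $\K$ lies in the domain and denotes itself. We use two standard facts: satisfiability of \ALC\ TBoxes is \Exp-hard~\cite{BHLS}, and satisfiability of \ALCO\ KBs is in \Exp\ (see \cite[Section~4.2]{Tob}). The latter remains true when a given set of individuals must denote themselves: add $\{a\}\sqcap\{b\}\sqsubseteq\bot$ for its distinct members, and rename the elements of a model.

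\paragraph{Queries}
A conjunctive query (CQ) $q$ is an existentially closed, nonempty conjunction of atoms $A(t)$ and $R(t,t')$. Its terms are variables or individuals of the KB, and $|q|$ is its length. An instance query (IQ) has a single atom, and thus bounded length.

\section{Weighted Knowledge Bases}

\begin{definition}[\cite{BBJ}]
A \emph{weighted KB} (WKB) $\K$ is a KB whose inclusions and assertions $\chi$ have weights $\omega(\chi)\in\{1,2,\dots\}\cup\{\infty\}$. Those of weight $\infty$ are \emph{hard}. For $\tau=C\sqsubseteq D$, let $\vio_\tau(\I)=C^\I\setminus D^\I$, and call its elements \emph{violators}. With the convention $\infty\cdot0=0$, put
\[
\cost(\I)=\sum_{\tau\in\T}\omega(\tau)\,|\vio_\tau(\I)|+\sum_{\alpha\in\A,\ \I\not\models\alpha}\omega(\alpha).
\]
The least cost is $\optc(\K)$, and the interpretations attaining it are \emph{optimal}.
\end{definition}

We regard an ordinary KB as a WKB in which everything is hard.

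\paragraph{Decision Problems}
BCS asks whether some interpretation has cost at most a given $k$. \dec{C}{b}{p} and \dec{C}{b}{c} ask whether a CQ holds in some, respectively every, such interpretation, that is, whether it is \emph{possible} or \emph{certain}. \dec{C}{opt}{p} and \dec{C}{opt}{c} ask the same of the optimal interpretations. We write IQA for the restrictions to IQs.

\paragraph{Complexity Measures}
Combined complexity counts the whole input. Data complexity fixes $q$, $k$ and the weighted TBox. Numbers are in binary unless stated otherwise. The classes $\Delta^p_2$ and \PNExp\ are polynomial time with an NP and a \NExp\ oracle, respectively. The class $\Theta^p_2$ restricts $\Delta^p_2$ to logarithmically many oracle calls.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccc}
\toprule
& BCS, \dec{I}{b}{p}, & & & \dec{I}{opt}{p}, \dec{C}{opt}{p}, & \\
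& \dec{C}{b}{p} & \dec{I}{b}{c} & \dec{C}{b}{c} & \dec{I}{opt}{c} & \dec{C}{opt}{c}\\
\midrule
1. Combined, small cost & \Exp & \Exp & \TwoExp & \Exp & \TwoExp\\
2. Combined & \NExp & co\NExp & \TwoExp & \PNExp & \TwoExp\\
\midrule
3. Data, small weights & NP & coNP & coNP & $\Theta^p_2$ & $\Theta^p_2$\\
4. Data & NP & coNP & coNP & $\Delta^p_2$ & $\Delta^p_2$\\
\bottomrule
\end{tabular}
\caption{In row 1, $k$ is unary; the optimal-cost problems also receive such a $k$, with the promise that $\optc(\K)\le k$. In row 3, the finite assertion weights are unary or bounded by a constant.}
\label{tab}
\end{table}

\begin{theorem}\label{main}
For every DL between \ELbot\ and \ALCO, each problem in Table~\ref{tab} is complete for the class shown. The lower bounds in rows 1 and 3 use only the weights $1$ and $\infty$.
\end{theorem}

The table in~\cite{BBJ} consists of rows 1, 3 and 4, without the $\Delta^p_2$ upper bound for certain answers, and with row 1 asserted for arbitrary costs. By row 2, that assertion is equivalent to $\Exp=\NExp$.

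\section{Combined Complexity}

\subsection{Upper Bounds}

Fix an \ALCO\ WKB $\K$ and a CQ $q$. Let $S_0$ consist of the subconcepts of $\T$ and the concept names of $q$, and let $s=|S_0|$. We start with the usual filtration lemma.

\begin{lemma}\label{filt}
Let $N\supseteq\Ind(\K)$ be a set of individuals that denote themselves in $\I$. Let $S\supseteq S_0$ be a subconcept-closed set of concepts whose individuals lie in $N$. Let $h$ fix $N$ and merge the other elements of $\I$ whenever they agree on $S$. Define $\J$ on the image of $h$ by $A^\J=h(A^\I)$ and $R^\J=h(R^\I)$. Then
\[
d\in C^\I\iff h(d)\in C^\J\qquad\text{for all }C\in S.
\]
Moreover, $\vio_\tau(\J)=h(\vio_\tau(\I))$ for all $\tau\in\T$, and $\I$ and $\J$ violate the same assertions.
\end{lemma}

\begin{proof}
We use induction on $C$. The only case that is not immediate is $h(d)\in(\exists R.D)^\J$. Here $\I$ has an $R$-edge $(d',e)$ with $h(d')=h(d)$ and $h(e)\in D^\J$. By induction $d'\in(\exists R.D)^\I$, and $d$ agrees with $d'$ on $S$. The claim on inclusions follows. The claim on assertions holds because no element of $N$ is merged.
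\end{proof}

\begin{lemma}\label{small}
Let $M=|\Ind(\K)|+2^s$, and let $W_\T$ and $W_\A$ be the sums of the finite weights in $\T$ and $\A$.
\begin{enumerate}
\item[(a)] For every $\I$, there is a $\J$ with at most $M$ elements such that $\cost(\J)\le\cost(\I)$, and $\J\models q$ if $\I\models q$.
\item[(b)] If $\optc(\K)$ is finite, it is at most $L=MW_\T+W_\A$.
\item[(c)] An optimal interpretation of finite cost has at most $2^s$ violators outside $\Ind(\K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{filt} with $S=S_0$ and $N=\Ind(\K)$. As $h$ is a homomorphism, we get (a), and (b) follows. If (c) failed, $h$ would merge two violators of the same inclusion and lower the cost.
\end{proof}

Filtration can create matches of $q$, so it does not preserve countermodels. We therefore weaken the requirement that $q$ be false.

\begin{definition}
Let $N\supseteq\Ind(\K)$ be a finite set of individuals. An \emph{instance} of $q$ over $N$ is a query, viewed as a set of atoms, obtained by substituting variables of $q$ or members of $N$ for the variables of $q$. It is a \emph{forest instance} if each variable is the second argument of at most one role atom, and no directed cycle consists of variables only.

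An \emph{$N$-witness} is an interpretation in which the members of $N$ denote themselves, all violators lie in $N$, and no forest instance over $N$ holds.
\end{definition}

\begin{example}
Let $\T=\{\top\sqsubseteq\exists R.\top\}$, $\A=\emptyset$ and $q=\exists x\,R(x,x)$. A single $R$-loop is an $\emptyset$-witness, although it satisfies $q$. Unravelling it gives an infinite path, which is a countermodel.
\end{example}

Let $N_j$ be $\Ind(\K)$ together with $j$ fresh individuals.

\begin{proposition}\label{wit}
For all integers $k,\ell\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some interpretation of cost at most $k$, with at most $\ell$ violators outside $\Ind(\K)$, falsifies $q$.
\item[(ii)] For some $j\le\ell$, there is an $N_j$-witness of cost at most $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given (i), rename the violators outside $\Ind(\K)$ to fresh individuals. Every instance implies $q$, so the result is a witness.

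Conversely, let $\I$ be an $N$-witness. We build its \emph{unravelling} $\J$ together with a map $h\colon\J\to\I$. Start from the domain of $\I$, with $h$ the identity, and keep only the edges inside $N$. For every element $u$, old or new, and every $\exists R.C\in S_0$ that holds at $h(u)$, choose one $R$-successor $e\in C^\I$ of $h(u)$.
\begin{itemize}
\item If $e\in N$, add an $R$-edge from $u$ to $e$.
\item Otherwise, add an $R$-edge from $u$ to a new element $v$, and set $h(v)=e$.
\end{itemize}
Put $A^\J=h^{-1}(A^\I)$. Then $h$ is a homomorphism, and $h^{-1}(a)=\{a\}$ for $a\in N$. Induction on $C$ gives $C^\J=h^{-1}(C^\I)$ for all $C\in S_0$. Since the violators of $\I$ lie in $N$, the interpretations $\J$ and $\I$ have exactly the same violations.

Suppose $q$ has a match in $\J$. Replace each variable that is matched in $N$ by its image, and identify the other variables when their images coincide. The resulting instance embeds injectively in $\J$, with its variables outside $N$. In $\J$, an element outside $N$ has at most one incoming edge, which comes from an older element. So this is a forest instance. Via $h$ it holds in $\I$, a contradiction.
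\end{proof}

A forest instance $p$ can be rolled up into concepts. For each term $t$ of $p$, let $C_t$ be the conjunction of
\[
A\ \text{ for }A(t)\in p,\qquad
\exists R.\{a\}\ \text{ for }R(t,a)\in p,\qquad
\exists R.C_x\ \text{ for }R(t,x)\in p,
\]
where $a$ ranges over individuals and $x$ over variables. The recursion ends by acyclicity. The \emph{root concepts} of $p$ are $\{a\}\sqcap C_a$ for each individual $a$ of $p$, and $C_x$ for each variable $x$ with no incoming atom. Each variable and each atom is used in exactly one of them, and only once. Hence
\begin{equation}\label{roll}
p\text{ holds}\iff\text{all root concepts of }p\text{ are nonempty.}
\end{equation}
This gives two ways to find a witness: guess it, or reduce to satisfiability.

\begin{proposition}\label{guess}
If there is an $N$-witness, there is one of the same cost with at most $(|N|+2^s)^{(s+1)^{|q|}}$ elements.
\end{proposition}

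\begin{proof}
The unravelling $\J$ of the witness falsifies $q$, so it is again a witness. Apply Lemma~\ref{filt} to $\J$, where $S$ consists of $S_0$ and the subconcepts of the root concepts of all forest instances. Empty root concepts stay empty, so by~\eqref{roll} the result is a witness. Its cost is unchanged.

To count its elements, partition $\J$ at \emph{level $i$} as follows. Members of $N$ form singleton classes. Other elements are grouped if they agree on $S_0$ and on the concepts in $S$ of role depth at most $i$. Let $c_i$ be the number of classes. The filtration has $c_{|q|}$ elements, and $c_0\le|N|+2^s$.

An element outside $N$ has only its chosen successors, one for each existential concept of $S_0$ that it satisfies. Its class at level $i+1$ is thus determined by the concepts of $S_0$ that it satisfies and the level-$i$ classes of these successors. So $c_{i+1}\le|N|+2^sc_i^s\le(|N|+2^s)\,c_i^s$, and the bound follows by induction.
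\end{proof}

\begin{proposition}\label{test}
The existence of an $N$-witness of cost at most $k$ is decidable in time exponential in the input size and in $(|N|+|q|)^{|q|}$.
\end{proposition}

\begin{proof}
There are at most $(|N|+|q|)^{|q|}$ forest instances. Enumerate all sets $\Gamma$ formed by picking one root concept from each. Also enumerate all $\A'\subseteq\A$ and all $V_\tau\subseteq N$, for $\tau\in\T$, such that
\[
\sum_{\tau\in\T}\omega(\tau)|V_\tau|+\sum_{\alpha\in\A\setminus\A'}\omega(\alpha)\le k.
\]
For each choice, test whether the \ALCO\ KB with ABox $\A'$ and inclusions
\[
C\sqsubseteq D\sqcup\bigsqcup_{a\in V_\tau}\{a\}\quad(\tau=C\sqsubseteq D\in\T),
\qquad G\sqsubseteq\bot\quad(G\in\Gamma)
\]
has a model in which the members of $N$ denote themselves. By~\eqref{roll}, these models, over all choices, are exactly the $N$-witnesses of cost at most $k$.
\end{proof}

\begin{theorem}\label{cup}
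The upper bounds in rows 1 and 2 hold for \ALCO.
\end{theorem}

\begin{proof}
\emph{Possible answers and BCS.} By Lemma~\ref{small}(a), it suffices to guess and check an interpretation of exponential size, which gives \NExp. If $k$ is unary, name the violators and the image of a match by members of $N=N_j$, for some $j\le k+|q|$. Run the procedure of Proposition~\ref{test} with $\Gamma=\emptyset$, also trying all ways of adding a variable-free instance of $q$ over $N$ to the ABox. This tests exponentially many KBs of polynomial size, which gives \Exp. For BCS, omit the query.

\emph{Certain answers.} An interpretation of cost at most $k$ has at most $k$ violators, so we apply Proposition~\ref{wit} with $\ell=k$. Then $|N_j|$ is at most exponential, and Proposition~\ref{test} gives \TwoExp. For an IQ, $|q|$ is bounded. Proposition~\ref{test} then gives \Exp\ if $k$ is unary. For binary $k$, Proposition~\ref{guess} yields a witness of exponential size, which gives co\NExp.

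\emph{Optimal cost.} We compute $\optc(\K)$ by binary search with BCS, and then solve the bounded problem with this bound. In row 1, the search is over $0,\dots,k$. In row 2, it is over $0,\dots,L$, and takes polynomially many calls to a \NExp\ oracle. These calls can also be simulated in \TwoExp. If no bound succeeds, then $\optc(\K)=\infty$ and every interpretation is optimal, so $q$ is possible and not certain.
\end{proof}

\subsection{Lower Bounds}

The following translation lets us work in \ALCO.

\begin{lemma}\label{trans}
Let $\K$ be an \ALCO\ WKB with at least two individuals and with $\nu$ distinct nominals. Let $k\ge0$ and $b=(k+1)(\nu+2)$. One can compute in polynomial time an \ELbot\ WKB $\K'$ with the following property. After forgetting the new symbols, the interpretations of $\K'$-cost at most $b+k$ are exactly those of $\K$-cost at most $k$, and the two costs differ by $b$. The only new weights are $k+1$ and $\infty$.
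\end{lemma}

\begin{proof}
Call two of the individuals $0$ and $1$. Let $F$ range over the set $\{0,1\}$ and the sets $\{a\}$ that occur as nominals. For each $F$, take a fresh concept name $O_F$. Add the hard assertions $O_F(a)$ for $a\in F$, and the inclusion $O_F\sqsubseteq\bot$ with weight $k+1$. Add also the hard assertions $\mn{Zero}(0)$ and $\mn{One}(1)$, with fresh concept names.

For each subconcept $\neg D$ of $\T$, take a fresh concept name $X_D$ and a fresh role name $P_D$. Obtain $C'$ from $C$ by replacing each outermost $\neg D$ by $X_D$, and each remaining $\{a\}$ by $O_{\{a\}}$. Replace each $C\sqsubseteq D$ in $\T$ by $C'\sqsubseteq D'$, with the same weight. Finally, for each $\neg D$, add the hard inclusions
\[
\top\sqsubseteq\exists P_D.O_{\{0,1\}},\qquad
\exists P_D.\mn{One}\sqsubseteq D',\qquad
\exists P_D.\mn{Zero}\sqsubseteq X_D,\qquad
D'\sqcap X_D\sqsubseteq\bot.
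\]

Suppose $\I$ has $\K'$-cost at most $b+k$. The asserted members of the concepts $O_F$ already cost $b$, and one more would cost another $k+1$. So $O_F^\I=F$. The four inclusions then make $X_D$ the complement of $D'$. By induction, $(C')^\I=C^\I$ for every subconcept $C$ of $\T$, and the costs differ by $b$.

Conversely, suppose $\I$ has $\K$-cost at most $k$. Interpret $O_F$, $\mn{Zero}$, $\mn{One}$ and $X_D$ as $F$, $\{0\}$, $\{1\}$ and $(\neg D)^\I$. Let $P_D$ send the elements of $D^\I$ to $1$ and all others to $0$. This satisfies the new hard statements and adds exactly $b$ to the cost.
\end{proof}

Thus the translation preserves bounded-cost answers, and it preserves optimal-cost answers whenever $\optc(\K)\le k$. For an ordinary KB we take $k=0$. Then $b$ is polynomial and all weights are $1$ or $\infty$.

Two remarks reduce the number of cases. Let $B$ be a fresh concept name and $a\in\Ind(\K)$.
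\begin{itemize}
\item BCS holds iff $B(a)$ is possible, and also iff $B(a)$ is not certain, under the same bound.
\item If $\optc(\K)<\infty$, then $A(a)$ fails in some optimal interpretation iff $B(a)$ holds in some optimal interpretation of $\K$ extended by the hard inclusion $A\sqcap B\sqsubseteq\bot$.
\end{itemize}
The classes in the optimal-cost columns are closed under complement. So, in all four rows, it suffices to treat BCS, \dec{I}{opt}{c}, and the \TwoExp\ entries.

\begin{theorem}
For \ELbot, BCS and \dec{I}{opt}{c} are \Exp-hard in the setting of row 1, with weights $1$ and $\infty$.
\end{theorem}

\begin{proof}
Let $\T$ be an \ALC\ TBox and $\A=\{Z(0),Z(1)\}$, with $Z$ fresh. Models of $\T$ are closed under disjoint union, so $\langle\T,\A\rangle$ is satisfiable iff $\T$ is. Lemma~\ref{trans} gives the claim for BCS.

Now let $Y$ be fresh. Let $\T^*$ contain $\neg Y\sqcap C\sqsubseteq D$ for each $C\sqsubseteq D\in\T$, and $\neg Y\sqsubseteq\forall R.\neg Y$ for each role $R$ of $\T$. The KB $\langle\T^*,\A\rangle$ is satisfiable, by making $Y$ true everywhere. In any of its models, the elements outside $Y$, if there are any, form a model of $\T$. Conversely, a model of $\T$ gives a model of this KB with $Y$ empty. So the KB entails $Y(0)$ iff $\T$ is unsatisfiable, and Lemma~\ref{trans} applies again.
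\end{proof}

The next two reductions use the standard encoding of a one-tape Turing machine with binary branching, all of whose computations halt within space $2^n$. A configuration is a word $c\in\Sigma^{2^n}$ that stores the state with the scanned symbol. For $i\in\{0,1\}$, its successor $\delta_i(c)$ has the symbol $f_i(c_{j-1},c_j,c_{j+1})$ in cell $j$, with indices modulo $2^n$. Halting configurations repeat forever. A symbol is \emph{rejecting} if it carries the rejecting state.

In both KBs, hard inclusions put every element in exactly one concept $A_\gamma$, with $\gamma\in\Sigma$, which gives its \emph{symbol}. Numbers modulo $2^n$ are stored in $n$ concept names. As usual (see \cite[Section~3.2]{Tob}), \ALC\ concepts of polynomial size can compare such a number with a constant, or require that it change by $-1$, $0$ or $1$ along a role.

\begin{theorem}
For \ELbot, \dec{C}{b}{c} and \dec{C}{opt}{c} are \TwoExp-hard in the setting of row 1, with weights $1$ and $\infty$.
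\end{theorem}

\begin{proof}
Every \TwoExp\ language is decided by an alternating machine in space $2^n$, with $n$ polynomial in the length of the input $w$~\cite{CKS}. We may assume that existential and universal moves alternate, starting with an existential one. So $w$ is accepted iff the existential player has a strategy that avoids rejecting symbols. By Lemma~\ref{trans}, it suffices to build a satisfiable \ALCO\ KB that entails a CQ $q$ iff $w$ is rejected.

Every element has an \emph{address}, stored in $B_1,\dots,B_n$. The \emph{cells} of an element are the endpoints of the $r$-paths of length $n$ leaving it. We write $\forall r^n$ for $n$ nested restrictions. The concept
\[
\mn{Tree}=\bigand_{i=1}^n\forall r^{i-1}.\big(\exists r.\forall r^{n-i}.B_i\sqcap\exists r.\forall r^{n-i}.\neg B_i\big)
\]
guarantees a cell with each address. A cell will use $g$-successors to guess three symbols of the preceding configuration. For $e\in\{-1,0,1\}$, we require that a $g$-successor in $G_e$ have the address of its predecessor plus $e$. Put
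\[
\mn{Step}_i=\mn{Tree}\sqcap\forall r^n.\bigsqcup_{\alpha,\beta,\gamma\in\Sigma}\Big(A_{f_i(\alpha,\beta,\gamma)}\sqcap\exists g.(G_{-1}\sqcap A_\alpha)\sqcap\exists g.(G_0\sqcap A_\beta)\sqcap\exists g.(G_1\sqcap A_\gamma)\Big).
\]
Let $\mn{Init}$ say that the symbol of an element is the one that the initial configuration has at its address. Using individuals $o$, $0$, $1$ and $a_\gamma$ for $\gamma\in\Sigma$, add
\begin{gather*}
\{o\}\sqsubseteq\mn{Ex}\sqcap\mn{Tree}\sqcap\forall r^n.\mn{Init},\qquad
\mn{Ex}\sqsubseteq\exists\mn{next}.(\mn{Un}\sqcap(\mn{Step}_0\sqcup\mn{Step}_1)),\\
\mn{Un}\sqsubseteq\exists\mn{next}.(\mn{Ex}\sqcap\mn{Step}_0)\sqcap\exists\mn{next}.(\mn{Ex}\sqcap\mn{Step}_1),\\
B_i\sqsubseteq\exists b_i.\{1\},\qquad\neg B_i\sqsubseteq\exists b_i.\{0\},\qquad A_\gamma\sqsubseteq\exists v.\{a_\gamma\}.
\end{gather*}
The ABox contains $\mn{Bad}(a_\alpha,a_\beta)$ whenever $\alpha\ne\beta$ or $\alpha$ is rejecting. The query looks for a guess that is wrong or rejecting. With $r^n(\cdot,\cdot)$ abbreviating a path, $q$ is the existential closure of
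\begin{align*}
&\mn{next}(x,y)\wedge r^n(x,u)\wedge r^n(y,y')\wedge g(y',u')\wedge{}\\
&\bigwedge_{i=1}^n\big(b_i(u,z_i)\wedge b_i(u',z_i)\big)\wedge v(u,z)\wedge v(u',z')\wedge\mn{Bad}(z,z').
\end{align*}

Any strategy gives a model. Take its tree of plays, with root $o$ and $\mn{next}$-edges. Attach to each node a full binary $r$-tree whose leaves spell its configuration. Except at $o$, give each such leaf three $g$-successors with the correct guesses. Choose the remaining addresses and symbols arbitrarily, and include only the required $b_i$-, $v$- and $\mn{Bad}$-edges. Thus the KB is satisfiable. In a match of $q$ in this model, $u$ and $u'$ have the same address, hence the same symbol, which must be rejecting. So a winning strategy gives a countermodel.

Conversely, take a countermodel. Say that $x\in\mn{Tree}$ \emph{displays} $c$ if, for all $j$, its cells with address $j$ have symbol $c_j$. Then $o$ displays the initial configuration. Suppose $x$ displays $c$ and has a $\mn{next}$-successor $y$ in $\mn{Step}_i$. Consider a guess with address $j$ below $y$. Its symbol is $c_j$ and is not rejecting, for otherwise it would form a match of $q$ with a cell of $x$ with address $j$. Hence $y$ displays $\delta_i(c)$. Also, $c$ has no rejecting symbol, since every address is guessed. Following the inclusions for $\mn{Ex}$ and $\mn{Un}$ from $o$ now gives a winning strategy.
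\end{proof}

The last reduction is needed only for the correction.

\begin{theorem}\label{nexp}
For \ELbot, BCS is \NExp-hard and \dec{I}{opt}{c} is \PNExp-hard.
\end{theorem}

\begin{proof}
Let $U\in\NExp$ be a set of pairs $(w,y)$, where $y\in\{0,1\}^m$ and $m$ is polynomial in $|w|$. Fix a nondeterministic machine for $U$ that halts in fewer than $2^n$ steps, with $n\ge1$ polynomial in $|w|$. Given $w$, we build an \ALC\ WKB. Every element has coordinates $(j,t)$ modulo $2^n$, a symbol, and a choice bit given by the concepts $H_1=H$ and $H_0=\neg H$. Hard inclusions state the following.
\begin{itemize}
\item Every element has a $\mn{right}$-successor and an $\mn{up}$-successor. The role $\mn{right}$ increments $j$ and preserves $t$ and the choice bit. The role $\mn{up}$ increments $t$ and preserves $j$.
\item At elements with $t\ne2^n-1$, the concept $H_i\sqcap A_\alpha\sqcap\exists\mn{right}.(A_\beta\sqcap\exists\mn{right}.A_\gamma)$ implies $\forall\mn{right}.\forall\mn{up}.A_{f_i(\alpha,\beta,\gamma)}$.
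\item The row $t=0$ holds the initial configuration for $(w,y)$, where each cell of $y$ may hold either bit. No symbol is rejecting.
\end{itemize}
Add hard assertions $\mn{Last}(o)$ and $Z(o')$. If $m\ge1$, require that $\mn{Last}$ hold only at the coordinates of $y_m$ in row $0$. Give the inclusion $\top\sqsubseteq\bot$ weight $2^m$. For $1\le i\le m$, give weight $2^{m-i}$ to the inclusion saying that the cell of $y_i$ in row $0$ holds $1$. Let $k=2^m(4^n+1)-1$.

An interpretation of finite cost contains all $4^n$ coordinate pairs. If its cost is at most $k$, it has at most $4^n$ elements, so each pair occurs exactly once. It is then the table of an accepting computation on some $(w,y)$, and its cost is $k-y$, with $y$ read as a binary number. Conversely, every accepting computation gives such an interpretation. The case $m=0$ shows that BCS is \NExp-hard.

Now take a clocked polynomial-time machine that makes exactly $m-1$ calls to a \NExp\ oracle on input $w$. Consider its run with the answers $y_1,\dots,y_{m-1}$. Put $(w,y)$ in $U$ if every query answered $1$ belongs to the oracle, and either $y_m=0$ or the run accepts. Then $U\in\NExp$. Let $y^*$ list the true answers followed by the output bit, so that $(w,y^*)\in U$. If $(w,y)\in U$ and $y\neq y^*$, then $y$ has a $0$ at the first position where they differ. So $\optc(\K)=k-y^*\le k$, and $A_1(o)$ holds in all optimal interpretations iff the machine accepts $w$.

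Lemma~\ref{trans} transfers both reductions to \ELbot.
\end{proof}

For \ALC, unary weights alone do not help with the optimal-cost problems. The case $m=1$, with $U$ containing every $(w,0)$, makes them \NExp-hard using only the weights $1$, $2$ and $\infty$.

\section{Data Complexity}

\subsection{Upper Bounds}

\begin{theorem}\label{dup}
The upper bounds in rows 3 and 4 hold for \ALCO.
\end{theorem}

\begin{proof}
Now $s$ and $|q|$ are constants. By Lemma~\ref{small}(a), BCS and \dec{C}{b}{p} are in NP, even if $k$ is given in binary as part of the input.

Next, suppose $\ell$ is polynomially bounded and $k$ is given in binary. Then condition (ii) of Proposition~\ref{wit} is in NP: guess $j$ and a witness of polynomial size (Proposition~\ref{guess}), and check its violators, its cost and the polynomially many forest instances. Taking $\ell=k$ puts \dec{C}{b}{c} in coNP.

For the optimal-cost problems, compute $\optc(\K)$ by binary search with $O(\log L)$ calls to BCS. The case of infinite cost is trivial, as before. One more NP call then decides the query. For certain answers, this call is condition (ii) with $k=\optc(\K)$ and $\ell=2^s$, which suffices by Lemma~\ref{small}(c). The number $L$ is at most exponential, which gives $\Delta^p_2$. In row 3 it is polynomial, which gives $\Theta^p_2$.
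\end{proof}

The same proof covers \dec{C}{b}{c} when $k$ is part of the input and is written in unary.

\subsection{Lower Bounds}

\begin{theorem}
For \ELbot\ and in data complexity, BCS is NP-hard and \dec{I}{opt}{c} is $\Theta^p_2$-hard, with weights $1$ and $\infty$. With binary weights, \dec{I}{opt}{c} is $\Delta^p_2$-hard.
\end{theorem}

\begin{proof}
Represent a graph with at least one edge by hard assertions $E(u,v)$. It is 3-colourable iff this ABox is satisfiable together with $\top\sqsubseteq C_1\sqcup C_2\sqcup C_3$ and $C_i\sqcap\exists E.C_i\sqsubseteq\bot$ for $i=1,2,3$. Lemma~\ref{trans} turns this into an instance of BCS with a fixed TBox and cost bound $2$.

For a graph with weighted vertices, take instead the single hard inclusion $\mn{In}\sqcap\exists E.\mn{In}\sqsubseteq\bot$, and assert each $\mn{In}(v)$ with the weight of $v$. In an interpretation of finite cost, the vertices in $\mn{In}$ form an independent set, and the cost is the weight of the other vertices. Every independent set arises in this way. So $\mn{In}(v)$ holds in all optimal interpretations iff $v$ lies in every independent set of maximum weight. For unit weights, this problem is $\Theta^p_2$-hard \cite[Lemma~6]{LB}.

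For binary weights, we reduce from the following $\Delta^p_2$-hard problem~\cite{Kre}: given a satisfiable CNF over $x_1,\dots,x_n$ and an index $i$, decide whether its lexicographically greatest satisfying assignment makes $x_i$ true. Take an edge between vertices $x_j$ and $\neg x_j$ for each variable, and a clique of literal occurrences for each clause. Join each occurrence to the vertex of the opposite literal. The independent sets that meet all the variable and clause cliques describe exactly the satisfying assignments. Give every vertex weight $2^n$, and give $x_j$ an extra $2^{n-j}$. The extras sum to less than $2^n$. So every independent set of maximum weight meets all these cliques and describes the greatest satisfying assignment. It remains to ask about the vertex $x_i$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Related Work}

The framework and the classification are due to Bienvenu, Bourgaux and Jean~\cite{BBJ}. From their proofs we keep the use of filtration in Lemma~\ref{small}(a,b), the binary search, the idea of leaving violators untouched when unravelling, and the choice of source problems for the data complexity lower bounds. The $\Delta^p_2$ upper bound for certain answers was first proved by Bienvenu and Mani\`ere~\cite{BM}. Their result also covers $\mathcal{ALCHIO}$, and the data complexity of \dec{C}{b}{c} with a binary $k$ in the input. Neither extension belongs to the classification of~\cite{BBJ}, and we do not reprove them. Both papers construct small countermodels. Our simplification is to shrink witnesses instead, and to note that an optimal interpretation has few anonymous violators.

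Rolling up queries is a classical technique~\cite{HT}. The sets $\Gamma$ in Proposition~\ref{test} are a version of Lutz's spoilers~\cite{Lutz,Bed}. Forcing a choice through an existential restriction into a closed concept is familiar from closed predicates and counting queries~\cite{NOS,Man}, and it appears in individual reductions in~\cite{BBJ,BM}. Lemma~\ref{trans} makes it a general translation. The \TwoExp-hardness of query entailment in \ALCO\ is due to Ngo, Ortiz and \v{S}imkus~\cite{NOS}, to whom we owe the idea of comparing addresses through shared individuals. We included a proof because we need a KB that is always satisfiable.

Naming the elements of a bounded concept by nominals, and forcing a torus by bounding the domain, both come from Tobies~\cite{Tob}. Theorem~\ref{nexp} combines that torus with the lexicographic argument of Krentel~\cite{Kre}. Tobies's work also locates the gap in \cite[Theorem~1]{BBJ}. That proof applies an \Exp\ algorithm to number restrictions on the universal role, with numbers in binary. These are global cardinality restrictions. Tobies's simulation of them by nominals is polynomial only for unary numbers, and with binary numbers they make $\mathcal{ALCQ}$ \NExp-hard \cite[Corollary~3.9]{Tob}.

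\section{Conclusion}

The complexity of cost-based query answering between \ELbot\ and \ALCO\ follows from filtration, unravelling, ordinary satisfiability testing and a few direct reductions. The size of the cost matters in combined complexity, because a binary budget can confine a concept to exponentially many elements. Our count of the elements of a witness uses the absence of inverse roles. It would be interesting to see whether the stronger results of~\cite{BM} have an equally short proof.

\end{document}
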